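\documentclass[letterpaper,12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,mathptmx}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\e}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{algorithm}[subsection]{Algorithm}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Differentiability in a compact null set]{A simple proof that every
Lipschitz function has a differentiability point in a fixed compact null set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Dor\'e and Maleva that
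$\R^n$, $n\ge2$, has a compact null subset in which every real-valued Lipschitz
function has a point of differentiability. The set is defined by an explicit
series and has Hausdorff dimension one. The only tools are Lebesgue's
differentiation theorem and the Hardy--Littlewood maximal inequality, both on
the real line.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
By Rademacher's theorem, the points at which a Lipschitz function
$f\colon\R^n\to\R$ fails to be differentiable form a Lebesgue null set. For
$n=1$ every null set is contained in such a set \cite{Z}. Preiss \cite{P}
discovered that this converse fails for $n\ge2$: certain dense null $G_\delta$
sets contain a differentiability point of every Lipschitz function. Sets with
this property are now called universal differentiability sets. Dor\'e and Maleva
\cite{DM1} proved that they can also be compact:

\begin{quote}
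\emph{For every $n\ge2$ there is a compact set $S\subseteq\R^n$ of Lebesgue
measure zero such that every Lipschitz function $f\colon\R^n\to\R$ is
differentiable at some point of $S$.}
\end{quote}

They later found examples of Hausdorff dimension one \cite{DM2} and treated
Banach spaces with separable dual \cite{DM3}. Dymond and Maleva \cite{DyM}
obtained examples of Minkowski dimension one.

The purpose of this paper is to give a simpler proof of the displayed theorem.
As in \cite{DM1}, the set is explicit and the result holds in a local form. The
dimension bound of \cite{DM2} comes out of the same argument.

\subsection{Earlier proofs}
The proof in \cite{DM1} has three parts. The first builds a partially ordered
family of closed null sets containing many line segments. The second,
\cite[Theorem~3.1]{DM1}, nearly maximises a directional derivative by an
iteration in which the permitted change of the difference quotients depends on
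the square root of the gain in the derivative. This condition has to be carried
through every step and then to the limit. The third, \cite[Lemma~4.3]{DM1},
deduces differentiability from a delicate mean value lemma of Preiss
\cite[Lemma~3.4]{P}, which is quoted there without proof.

The shortest later treatment known to us is \cite{DM2}. It simplifies the first
part and quotes the other two, on which \cite{DyM} also relies. The argument of
\cite{DM3} uses more general versions of them. Here all three parts are
replaced, and no result of these papers is needed.

\subsection{Preliminaries}
We write $\|\cdot\|$ for the Euclidean norm, $\overline B(x,s)$ for a closed
ball, $[a,b]$ for a closed line segment and $\Lip(f)$ for the Lipschitz constant
of $f$. For $x,e\in\R^n$ the directional derivative is the two-sided limit
\[
f'(x,e)=\lim_{t\to0}\frac{f(x+te)-f(x)}{t},
\]
if it exists. Directions are not normalised, and $e=0$ is allowed.
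Differentiability always means Fr\'echet differentiability.

We use two classical facts. A Lipschitz function on $\R$ is differentiable almost
everywhere and is the integral of its derivative. Also, for $u\in L^2(\R)$,
\begin{equation}\label{HL}
\int_\R(\M u)^2\le8\int_\R u^2,
\qquad\text{where}\quad
\M u(\tau)=\sup_{t\ne0}\frac1t\int_\tau^{\tau+t}|u|.
\end{equation}
Indeed, by the Hardy--Littlewood theorem each of the two one-sided maximal
operators has norm at most $2$ on $L^2(\R)$; see \cite{HL} or \cite[\S21]{HS}.

\subsection{Construction}
We keep the strategy of Preiss \cite{P} and of \cite{DM1}: nearly maximise a
directional derivative while controlling difference quotients, then test the
resulting point on broken lines made of two segments, called wedges in
\cite{DM3}. We make three changes.

First, one lower semicontinuous function $\Phi$ replaces the family of closed
sets. It charges a point up to $1/j$ for missing the $j$th of a sequence of
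finite nets of segments. Since $\sum1/j=\infty$, the set $\{\Phi<\infty\}$ is
small. Since $1/j\to0$, missing a few late nets costs almost nothing. The nets,
and the idea of allowing some of them to be missed, come from \cite{DM2}.

Second, the constraints in our iteration do not depend on the gain. At step $k$
we impose a fixed tolerance of order $2^{-k}$ on difference quotients and
maximise to within an error of order $8^{-k}$. Comparing these two rates at the
very end shows that the gain at a nearby point is at most quadratic in the
disturbance of the difference quotients. Directions are made to converge by
quadratic penalties, as in the variational principle of Borwein and Preiss
\cite{BP}.

Third, this quadratic bound applies at almost every point of a wedge, so we can
integrate it and use \eqref{HL}. No mean value lemma is needed. The relevance of
the maximal operator is not new: it underlies Preiss's lemma, as is pointed out
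in \cite[Section~4]{DM1}. Penalties on difference quotients and maximal
estimates also occur in the variational approach of Lindenstrauss, Preiss and
Ti\v ser \cite{LPT1,LPT2}, which is the closest relative of our
Sections~\ref{sec3} and~\ref{sec4}.

\subsection{Structure of the paper}
In Section~\ref{sec2} we define $\Phi$. Section~\ref{sec3} contains the
iteration and Section~\ref{sec4} the integration along a wedge. The main result
is deduced in Section~\ref{sec5}.

\subsection{Related questions}
Our argument uses the order of the real line. It says nothing about
vector-valued mappings, for which we refer to Preiss and Speight \cite{PS}. The
method of \cite{P,DM1} has been adapted to the Heisenberg group \cite{PiS}, and
one may ask whether the present argument can be adapted as well.

\section{The set}\label{sec2}

Let $\Phi\colon\R^n\to[0,\infty]$ and $\Phi(x)<\infty$. We say that $\Phi$ has
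the \emph{wedge property at $x$} if for every $\eta>0$ the following holds for
all sufficiently small $s>0$: given $a_1,a_2,a_3\in\overline B(x,s)$, there are
$b_1,b_2,b_3\in\R^n$ with
\[
\|b_i-a_i\|\le\eta s\quad(i=1,2,3)
\qquad\text{and}\qquad
\Phi\le\Phi(x)+\eta\ \text{ on }[b_1,b_2]\cup[b_2,b_3].
\]

Let $n\ge2$. For $j\ge1$ put $w_j=2^{-j!}$, so that $w_{j+1}=w_j^{j+1}$. Let
$G_j=w_j\Z^n\cap[-j,j]^n$, and let $L_j$ be the union of all segments $[a,b]$
with $a,b\in G_j$. Then $L_1\subseteq L_2\subseteq\dots$. Define
\begin{equation}\label{defPhi}
\Phi(x)=\sum_{j=1}^\infty\phi_j(x),
\qquad
\phi_j(x)=\min\Bigl\{\frac1j,\ \frac{\dist(x,L_j)}{w_{j+1}}\Bigr\}.
\end{equation}

\begin{theorem}\label{thset}
The function \eqref{defPhi} has the following properties.
\begin{enumerate}
\item[(i)] It is lower semicontinuous and vanishes on $L_1$.
\item[(ii)] The set $E=\{\Phi<\infty\}$ has Lebesgue measure zero and Hausdorff
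dimension at most one.
\item[(iii)] It has the wedge property at every point of $E$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Each $\phi_j$ is continuous, non-negative and zero on $L_1$.

(ii) Let $U_j$ be the open $w_{j+1}$-neighbourhood of $L_j$. Outside $U_j$ we
have $\phi_j=1/j$, so each point of $E$ lies in infinitely many $U_j$. The grid
$G_j$ has $(2j/w_j+1)^n\le w_j^{-3n}$ points, and its diameter is at most
$2\sqrt n/w_j$. Hence $U_j$ is covered by at most $C w_j^{-6n-1}w_{j+1}^{-1}$
balls of radius $2w_{j+1}$, where $C$ depends only on $n$. For every $\alpha>1$,
\[
\sum_j w_j^{-6n-1}w_{j+1}^{\alpha-1}
=\sum_j w_j^{(j+1)(\alpha-1)-6n-1}<\infty,
\]
so $E$ has $\alpha$-dimensional Hausdorff measure zero. This includes
$\alpha=n$.

(iii) Fix $x\in E$ and $\eta\in(0,1)$. For small $s$ define $k$ by
$w_{k+1}\le s<w_k$; then $k\to\infty$ as $s\to0$. Let $b_i$ be a point of
$G_{k+2}$ nearest to $a_i$. If $s$ is small enough, then
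$\overline B(x,s)\subseteq[-k,k]^n$ and
\[
\|b_i-a_i\|\le\sqrt n\,w_{k+2}\le\eta w_{k+1}\le\eta s.
\]
Any $z\in[b_1,b_2]\cup[b_2,b_3]$ lies in $L_{k+2}$ and satisfies
$\|z-x\|\le2w_k$. For $j\le k-2$ we have $\Lip(\phi_j)\le1/w_{k-1}$. For
$k-1\le j\le k+1$ we have $\phi_j(z)\le1/(k-1)$. For $j\ge k+2$ we have
$\phi_j(z)=0$. Therefore
\[
\Phi(z)\le\Phi(x)+\frac{2kw_k}{w_{k-1}}+\frac3{k-1},
\]
and the last two terms tend to zero as $k\to\infty$.
\end{proof}

\section{A point with a nearly maximal directional derivative}\label{sec3}

In this section $\Phi\colon\R^n\to[0,\infty]$ is any lower semicontinuous
function.

\begin{theorem}\label{thmax}
Suppose that $\Phi(y)<\infty$, $d>0$ and $f\colon\R^n\to\R$ satisfies
$\Lip(f)\le1/8$. Then there are a function $g$ with $f-g$ linear and
$\Lip(g)\le1$, a point $x$ with $\|x-y\|<d$ and $\Phi(x)<\Phi(y)+d$, and a
vector $e$ with $\|e\|\le1/8$, such that $g'(x,e)=0$ and the following holds.
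\begin{enumerate}
\item[$(*)$] For all $\e,r>0$ there is $\delta>0$ such that, whenever
$\|x'-x\|\le\delta$, $\Phi(x')\le\Phi(x)+\delta$, $e'\in\R^n$ and $g'(x',e')$
exists, we have
\[
g'(x',e')\le\e+2\|e'-e\|^2+\tfrac1{64}\,m_r(x')^2,
\]
where
\[
m_r(x')=\sup_{0<|t|\le r}\frac{|g(x'+te)-g(x')|}{|t|}.
\]
\end{enumerate}
\end{theorem}

The proof occupies the rest of the section. Write
\[
q_t(x',e')=\frac{f(x'+te')-f(x')}{t}\qquad(t\ne0).
\]
This quotient is $1$-Lipschitz in $e'$ and $(1/|t|)$-Lipschitz in $x'$. Put
$\e_k=2^{-3k-8}$, and start with
\[
(x_0,e_0)=(y,0),\qquad \lambda_1=2,\qquad
N_0(x')=\frac2d\max\{\|x'-y\|,\ \Phi(x')-\Phi(y)\}.
\]

\begin{algorithm}\label{alg}
At step $k\ge1$ let
\[
A_k=\{x'\in\R^n: N_j(x')<\lambda_k\text{ for }0\le j<k\},
\qquad
Q_k(e')=\sum_{j=0}^{k-1}2^{-j}\|e'-e_j\|^2.
\]
Let $D_k$ be the set of $(x',e')\in A_k\times\R^n$ for which $f'(x',e')$ exists,
and on $D_k$ put $F_k(x',e')=f'(x',e')-Q_k(e')$. Choose
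\begin{enumerate}
\item[(1)] $(x_k,e_k)\in D_k$ such that $\mu_k=F_k(x_k,e_k)$ satisfies
\[
\mu_k\ge F_k(x_{k-1},e_{k-1})
\qquad\text{and}\qquad
\mu_k\ge\sup_{D_k}F_k-\e_k,
\]
and put $c_k=f'(x_k,e_k)$;
\item[(2)] $r_k>0$ so small that the function
\[
N_k(x')=2^k\sup_{0<|t|\le r_k}|q_t(x',e_k)-c_k|
\]
satisfies $N_k(x_k)\le1$;
\item[(3)] $\lambda_{k+1}\in(1,\lambda_k)$ with $\lambda_{k+1}>N_j(x_k)$ for
$0\le j\le k$.
\end{enumerate}
\end{algorithm}

Choice (1) is possible because $(x_{k-1},e_{k-1})\in D_k$ and
\begin{equation}\label{Fbound}
F_k(x',e')\le\tfrac18\|e'\|-\|e'\|^2.
\end{equation}
Choice (2) is possible by the definition of $c_k$. Choice (3) is possible
because $x_k\in A_k$ and $\lambda_k>1$, and it gives
$(x_k,e_k)\in D_{k+1}\subseteq D_k$, so the recursion continues. Every $N_j$ is
lower semicontinuous.

Since $F_1(x_0,e_0)=0$ and $F_{k+1}(x_k,e_k)=\mu_k$, we have
$0\le\mu_1\le\mu_2\le\dots$. Hence $\|e_k\|\le1/8$ by \eqref{Fbound}. It follows
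that on $\overline B(0,1/8)$ the polynomials $Q_k$ converge uniformly to
\[
Q(e')=\sum_{j=0}^\infty2^{-j}\|e'-e_j\|^2,
\]
and that on this ball the gradients of $Q_k$ and $Q$ have norm at most
$2(\frac18+\frac14)=\frac34$.

\begin{lemma}\label{lemlimit}
The limits $e=\lim e_k$ and $c=\lim c_k$ exist, and
\begin{equation}\label{close}
\|e-e_k\|+|c-c_k|\le2^{-k-1}\qquad(k\ge1).
\end{equation}
Moreover, there is a point $x\in\bigcap_kA_k$ with $f'(x,e)=c$.
\end{lemma}

\begin{proof}
For $j>k$ we have $(x_j,e_j)\in D_k$, and so
\[
\mu_k+2^{-k}\|e_j-e_k\|^2\le\mu_j+2^{-k}\|e_j-e_k\|^2
\le F_k(x_j,e_j)\le\mu_k+\e_k.
\]
Thus $\|e_j-e_k\|\le(2^k\e_k)^{1/2}=2^{-k-4}$ and
$|F_k(x_j,e_j)-F_k(x_k,e_k)|\le\e_k$. Consequently
\[
|c_j-c_k|\le\e_k+|Q_k(e_j)-Q_k(e_k)|\le2^{-k-3}.
\]
This proves the convergence and \eqref{close}.

Let $x$ be a cluster point of the bounded sequence $(x_i)$. As $x_i\in A_{k+1}$
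for $i\ge k$, lower semicontinuity gives $N_j(x)\le\lambda_{k+1}<\lambda_k$ for
$j<k$. So $x\in A_k$ for every $k$. In particular $N_k(x)<2$, and \eqref{close}
yields
\[
|q_t(x,e)-c|\le2^{1-k}+2^{-k-1}\qquad(0<|t|\le r_k).
\]
Since $k$ is arbitrary, $f'(x,e)=c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmax}]
Take $x$, $e$ and $c$ from Lemma~\ref{lemlimit}. The inequality $N_0(x)<2$ says
that $\|x-y\|<d$ and $\Phi(x)<\Phi(y)+d$. Put $p=\nabla Q(e)$ and
$g=f-\langle p,\cdot\rangle$, so that $\Lip(g)\le\frac18+\frac34\le1$.

The numbers $\mu_k=c_k-Q_k(e_k)$ increase to $c-Q(e)$. Hence for
$(x',e')\in D_k$,
\[
f'(x',e')-Q(e')\le F_k(x',e')\le\mu_k+\e_k\le c-Q(e)+\e_k.
\]
As $Q(e')=Q(e)+\langle p,e'-e\rangle+2\|e'-e\|^2$ and
$g'(x,e)=c-\langle p,e\rangle$, this reads
\begin{equation}\label{gain}
g'(x',e')\le g'(x,e)+\e_k+2\|e'-e\|^2\qquad\text{for }(x',e')\in D_k.
\end{equation}
Taking $(x',e')=(x,(1+t)e)$ and letting $k\to\infty$, we get
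$t\,g'(x,e)\le2t^2\|e\|^2$ for all $t\in\R$. So $g'(x,e)=0$. Thus
$c=\langle p,e\rangle$, and
\[
m_r(x')=\sup_{0<|t|\le r}|q_t(x',e)-c|.
\]

It remains to prove $(*)$. Given $\e$ and $r$, fix $K\ge1$ with $\e_K\le\e$.
Since $x\in A_K$, we can choose $\delta>0$ with
\[
N_0(x)+2\delta/d<\lambda_K
\qquad\text{and}\qquad
N_j(x)+2^j\delta/r<\lambda_K\quad(1\le j<K).
\]
Let $x'$ and $e'$ be as in $(*)$. We have $m_r(x')\le\Lip(g)\|e\|\le1/8$, so
there is a largest $k\in\{1,\dots,K\}$ with $m_r(x')\le2^{-k}$. We claim that
$x'\in A_k$.

First, $N_0(x')\le N_0(x)+2\delta/d<\lambda_K\le\lambda_k$. Now let $1\le j<k$
and $0<|t|\le r_j$. If $|t|\le r$, then by \eqref{close}
\[
|q_t(x',e_j)-c_j|\le m_r(x')+\|e-e_j\|+|c-c_j|\le2^{-k}+2^{-j-1}\le2^{-j}.
\]
If $|t|>r$, then
\[
|q_t(x',e_j)-c_j|\le|q_t(x,e_j)-c_j|+\delta/r\le2^{-j}N_j(x)+\delta/r.
\]
Hence $N_j(x')\le\max\{1,N_j(x)+2^j\delta/r\}<\lambda_K\le\lambda_k$, and the
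claim follows.

By \eqref{gain} we now have $g'(x',e')\le\e_k+2\|e'-e\|^2$. If $k=K$, then
$\e_k\le\e$. If $k<K$, then $m_r(x')>2^{-k-1}$, so
$\e_k\le2^{-2k-8}\le m_r(x')^2/64$. In both cases $(*)$ holds.
\end{proof}

\section{From maximality to differentiability}\label{sec4}

Along a wedge whose ends are close to the line $x+\R e$, the derivative of $g$
has integral close to zero. We shall see that $(*)$ bounds the integral of its
positive part, up to a small error, by a quarter of the integral of its modulus.
Together these facts force $g$ to be almost constant on the wedge.

\begin{lemma}\label{lemdiff}
Let $\Lip(g)\le1$, $\|e\|\le1/8$ and $g'(x,e)=0$. Suppose that $\Phi$ has the
wedge property at $x$ and that $(*)$ holds. Then $g$ is differentiable at $x$,
with derivative zero.
\end{lemma}

\begin{proof}
We may assume that $g(x)=0$. Fix $\theta\in(0,1/4)$. We show that
$|g(x+z)|\le115\,\theta\|z\|$ for all sufficiently small $z\ne0$.

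Choose $r>0$ such that $|g(x+te)|\le\theta^3|t|$ for $|t|\le2r$, and let
$\delta$ be given by $(*)$ for this $r$ and $\e=\theta^2$. Put $s=\|z\|/\theta$.
If $z$ is small enough, then $s\le\min\{r,\delta/2\}$, and the wedge property
with $\eta=\min\{\theta^3,\delta\}$ applies to the points $x-se$, $x+z$, $x+se$.
It gives points $b_1,b_2,b_3$. Define
\[
\gamma(t)=x+te+v(t)\qquad(t\in\R),
\]
where $v$ is affine on $[-s,0]$ and on $[0,s]$, is constant on $(-\infty,-s]$
and on $[s,\infty)$, and is such that $\gamma(-s)=b_1$, $\gamma(0)=b_2$ and
$\gamma(s)=b_3$. Then
\[
\|v(\pm s)\|\le\theta^3s,\qquad
\|v(0)-z\|\le\theta^3s,\qquad
\Lip(v)\le\theta+2\theta^3\le2\theta.
\]
For $|\tau|\le s$ we have $\|\gamma(\tau)-x\|\le2s\le\delta$ and
$\Phi(\gamma(\tau))\le\Phi(x)+\delta$, so $(*)$ applies to $x'=\gamma(\tau)$.

The function $h=g\circ\gamma$ is $1$-Lipschitz, and
\begin{equation}\label{outside}
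|h(t)|\le|g(x+te)|+\|v(t)\|\le2\theta^3|t|\qquad(s\le|t|\le2r).
\end{equation}
Let $u=h'$ on $[-s,s]$ and $u=0$ elsewhere, so that $|u|\le1$ almost everywhere.
We claim that
\begin{equation}\label{loss}
m_r(\gamma(\tau))\le\M u(\tau)+10\theta
\qquad\text{for }|\tau|\le(1-\theta^2)s.
\end{equation}
Let $0<|t|\le r$. As $\|\gamma(\tau)+te-\gamma(\tau+t)\|\le2\theta|t|$, it is
enough to show that
\[
|h(\tau+t)-h(\tau)|\le(\M u(\tau)+8\theta)|t|.
\]
This is clear if $|\tau+t|\le s$. Otherwise $|t|\ge\theta^2s$, and one of the
points $\sigma=\pm s$ lies between $\tau$ and $\tau+t$. Then
$|h(\sigma)-h(\tau)|\le\M u(\tau)|t|$, while by \eqref{outside}
\[
|h(\tau+t)-h(\sigma)|\le4\theta^3(s+|t|)\le8\theta|t|.
\]
This proves \eqref{loss}.

For almost every $\tau\in[-s,s]$ the derivative $g'(\gamma(\tau),e+v'(\tau))$
exists and equals $u(\tau)$, because $\gamma$ is piecewise affine. So $(*)$ and
\eqref{loss} give, for almost every $\tau$ with $|\tau|\le(1-\theta^2)s$,
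\[
u(\tau)\le\theta^2+2(2\theta)^2+\tfrac1{64}\bigl(\M u(\tau)+10\theta\bigr)^2
\le\tfrac1{32}\bigl(\M u(\tau)\bigr)^2+13\theta^2.
\]
The rest of $[-s,s]$ has measure $2\theta^2s$. Integrating the positive part
$u^+$ of $u$, and using \eqref{HL} and $u^2\le|u|$, we obtain
\[
\int u^+\le\tfrac14\int|u|+28\theta^2s.
\]
By \eqref{outside} we also have $|\int u|=|h(s)-h(-s)|\le4\theta^3s\le\theta^2s$.
Therefore
\[
\int|u|=2\int u^+-\int u\le\tfrac12\int|u|+57\theta^2s,
\]
that is, $\int|u|\le114\,\theta^2s$. Finally,
\begin{align*}
|g(x+z)|&\le\|v(0)-z\|+|h(0)|\le\theta^3s+|h(s)|+\int|u|\\
&\le115\,\theta^2s=115\,\theta\|z\|.\qedhere
\end{align*}
\end{proof}

\section{Proof of the main result}\label{sec5}

\begin{theorem}\label{thmain}
Let $\Phi\colon\R^n\to[0,\infty]$ be lower semicontinuous and have the wedge
property at every point where it is finite. If $\Phi(y)<\infty$ and $d>0$, then
every Lipschitz function $f\colon\R^n\to\R$ is differentiable at some point $x$
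with $\|x-y\|<d$ and $\Phi(x)<\Phi(y)+d$.
\end{theorem}

\begin{proof}
After multiplying $f$ by a positive constant we have $\Lip(f)\le1/8$. Take $g$,
$x$ and $e$ from Theorem~\ref{thmax}. By Lemma~\ref{lemdiff} the function $g$ is
differentiable at $x$. So is $f$, since $f-g$ is linear.
\end{proof}

\begin{corollary}\label{cormain}
Let $n\ge2$, let $\Phi$ be given by \eqref{defPhi}, and let $S$ be the closure of
\[
S_0=\{x\in\R^n:\|x\|<1,\ \Phi(x)<1\}.
\]
Then $S$ is a compact set of Lebesgue measure zero and Hausdorff dimension one.
Every Lipschitz function $f\colon\R^n\to\R$ is differentiable at some point of
$S$, and such points are dense in $S$.
\end{corollary}

\begin{proof}
The set $S$ is closed and bounded. By Theorem~\ref{thset}(i) it is contained in
$\{\Phi\le1\}$ and contains a diameter of the unit ball. So it is non-empty, and
by Theorem~\ref{thset}(ii) it is null and has Hausdorff dimension one. Let
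$y\in S_0$ and $0<d<\min\{1-\|y\|,1-\Phi(y)\}$. By Theorem~\ref{thset}(iii) we
may apply Theorem~\ref{thmain}, which gives a point of differentiability of $f$
in $S_0$ within distance $d$ of $y$.
\end{proof}

\begin{remark}
Theorem~\ref{thmain} also applies to the sets used in earlier work. Let
$(T_\lambda)_{\lambda\ge0}$ be an increasing family of closed sets, and put
$\Phi(x)=\inf\{\lambda:x\in T_\lambda\}$, with $\inf\emptyset=\infty$. Then
$\{\Phi\le a\}=\bigcap_{\lambda>a}T_\lambda$ for $a\ge0$, so $\Phi$ is lower
semicontinuous. It has the wedge property provided that, for $\lambda<\lambda'$,
small wedges near a point of $T_\lambda$ can be approximated by wedges in
$T_{\lambda'}$ as in Section~\ref{sec2}. After a change of parameter this gives
the criterion of \cite[Section~2]{DyM}.

For the sets $M_i$ of \cite{DM1} and indices $k\prec l$, in the notation of that
paper, take $T_\lambda=M_{i_\lambda}$ with
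\[
i_\lambda^{(r)}=(k^{(r)})^{1/(1+\lambda)}\,(l^{(r)})^{\lambda/(1+\lambda)}.
\]
Then $T_0=M_k$, every $T_\lambda$ lies in $M_l$, and the required approximation
is the geometric statement \cite[Theorem~2.5(iii)]{DM1}. In this way one recovers
\cite[Theorem~5.1]{DM1} for those particular sets. Corollary~\ref{cormain} does
not depend on this remark.
\end{remark}

\end{document}
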